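\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Per}{Per}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ome}{\Omega}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{fact}{Fact}

\title{An optimal height estimate for constant mean curvature graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
L.~Mazet proved that, if a graph of constant mean curvature $H$ crosses a slab
$|x|<a$ with $a>1/H$, the projections on the $xz$-plane of the two sides of its
boundary are at distance at most $2/H$. We show that a bound exists exactly when
$a>1/(2H)$, and for each such $a$ we find the best bound for the difference of
height. Our bound for the distance is less than $1.14/H$ in Mazet's range and
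tends to $1/H$ as $a\to\infty$. This limit is optimal, and the bound $1/H$
itself fails for every finite $a$.
\end{abstract}

\section*{Introduction}

A graph with non-zero constant mean curvature cannot go far from its boundary.
Estimates that quantify this principle are among the basic tools in the study
of such surfaces.

For a function $w$ we write $Tw=\nabla w/\sqrt{1+|\nabla w|^2}$. The graphs
$z=u(x,y)$ whose mean curvature for the upward normal is a constant $H>0$ are
given by the solutions of
\begin{equation}\label{cmc}
\Div Tu=2H.\tag{CMC}
\end{equation}

Over a bounded domain, J.~Serrin \cite{Se} showed that a solution lies at most
$1/H$ below its lowest boundary value; see J.~M.~Manzano \cite{Man} for sharp
estimates of this kind in product spaces. Solutions over strips were built by
P.~Collin \cite{Co} and R.~L\'opez \cite{Lo}. To study their uniqueness, L.~Mazet
\cite[Theorem 2]{Ma1} proved an estimate which compares two parts of the
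boundary with each other. Suppose that the domain crosses the strip $|x|<a$, and
that its boundary in the strip is split into two parts $\Gamma_1$ and
$\Gamma_2$, one containing the lower side and the other the upper side. Put
$F(x,y)=(x,u(x,y))$. His estimate is
$$
d\big(F(\Gamma_1),F(\Gamma_2)\big)\le \frac2H\qquad\text{if }a>\frac1H .
$$
Its consequences are used again in \cite{Ma2}. Mazet later found the optimal
bound $\pi/(2H)$ for the distance from a point to the boundary of a stable
surface \cite{Ma3}, but we know of no improvement of the estimate above.

In this paper we find the exact range of this estimate and give it an optimal
form. Put
$$
r=\frac1{2H},\qquad
\lambda=\frac{\pi r^2}{4(a-r)}=\frac{\pi}{8H(2Ha-1)}\qquad(a>r),
$$
and consider a lower half-disk of radius $r$ surmounted by a rectangle of height
$\lambda$. Our main result, Theorem \ref{main}, says that some translate of this
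figure meets both $F(\Gamma_1)$ and $F(\Gamma_2)$. In particular
$$
d\big(u(\Gamma_1),u(\Gamma_2)\big)\le r+\lambda,\qquad
d\big(F(\Gamma_1),F(\Gamma_2)\big)\le r+\sqrt{r^2+\lambda^2}.
$$
No bound exists for $a\le r$. For every $a>r$, the number $\lambda$ and the
first inequality are optimal. The second bound is less than $1.14/H$ when
$a\ge1/H$. It is asymptotically optimal both as $a\to r$ and as $a\to\infty$,
and in the latter case its excess over $1/H$ has the correct order $a^{-2}$. We
do not determine the best constant in the second inequality for a fixed $a$.

We keep Mazet's idea of looking at the graph in the direction of the $y$-axis.
He pushes a sphere in this direction, whereas we use a flux argument. Seen from
the side, the first sheet of the surface is a supersolution $y=v(x,z)$ which
increases with $z$. So the field $-Tv$ takes its values in a half-disk, and this
gives an anisotropic version of the classical inequality between area and
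perimeter of E.~Heinz \cite{He} and E.~Giusti \cite{Gi}. The sets on which we
test it are suggested by the inner Cheeger formula of B.~Kawohl and
T.~Lachand-Robert \cite{KL}; see \cite{KN} for anisotropic Cheeger sets and
\cite{LP} for curved strips.

Section \ref{sec1} contains the estimate and its proof, and Section \ref{sec2}
the examples showing its optimality. In Section \ref{sec3} we deduce sharp
restrictions on boundary values, in particular over unbounded domains. Section
\ref{sec4} gives the best bound for the difference of height in every dimension.

\section{The height estimate}\label{sec1}

Let $S=(-a,a)\times\R$; we use the same letter for this strip in the $xy$-plane
and in the $xz$-plane. We consider a bounded open set $\Ome\subset S$ and a
partition $S\setminus\Ome=A_1\cup A_2$ such that:
\begin{enumerate}
\item $A_1$ and $A_2$ are disjoint and closed in $S$;
\item for some $b>0$, $A_1\supset S\cap\{y\le-b\}$ and
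$A_2\supset S\cap\{y\ge b\}$.
\end{enumerate}
Let $\Gamma_i$ be the closure of $A_i\cap\partial\Ome$. It contains the boundary
of $A_i$ in $S$. We call $(\Ome,\Gamma_1,\Gamma_2)$ a \emph{crossing} of $S$.

This includes the situation of \cite{Ma1}. There $\Ome$ is connected and
piecewise smooth, and the components of $\partial\Ome\cap S$ are shared
arbitrarily between $\Gamma_1$ and $\Gamma_2$, except that the lower and upper
sides go to $\Gamma_1$ and $\Gamma_2$ respectively. Each component cuts off from
$S$ a closed region disjoint from $\Ome$, and $A_i$ is the union of the regions
cut off by the components given to $\Gamma_i$.

For $t\ge0$ we define the following subsets of the $xz$-plane:
$$
K=\{x^2+z^2\le r^2,\ z\le0\},\qquad K_t=K+\big(\{0\}\times[0,t]\big).
$$
All our results are invariant under scaling. \emph{In the preliminaries below,
in Proposition \ref{flux} and in all proofs, we take $r=1$.}

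Let $\sigma(\nu)=\max_{k\in K}\langle k,\nu\rangle\ge0$. For a bounded set $E$
of finite perimeter, with area $|E|$, reduced boundary $\partial^*E$ and outer
normal $\nu$, put
$$
P(E)=\int_{\partial^*E}\sigma(\nu),\qquad \mu(E)=|E|-P(E).
$$
We need three standard properties. First, if $X$ is a smooth vector field near
$\overline E$ with values in $K$, the divergence theorem gives
\begin{equation}\label{div}
\int_E\Div X\le P(E).
\end{equation}
Second, the description of the reduced boundary of a union and of an
intersection \cite[Theorem 16.3]{Mag} gives
\begin{equation}\label{super}
\mu(E\cup E')+\mu(E\cap E')\ge\mu(E)+\mu(E').
\end{equation}
Third, if $\Pi$ is compact and convex, $|\Pi+tK|$ is a quadratic polynomial in
$t\ge0$ with leading coefficient $|K|=\pi/2$, and its derivative at $t=1$ is
$P(\Pi+K)$. Hence
\begin{equation}\label{steiner}
\mu(\Pi+K)=|\Pi|-\frac\pi2 .
\end{equation}
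The next lemma extends one half of \eqref{steiner} to some non-convex sets. It
is in the spirit of Sz.-Nagy's inequality for parallel sets \cite{SN}.

\begin{lem}\label{chain}
Let $\Pi_1,\dots,\Pi_k$ be closed rectangles with sides parallel to the axes,
possibly reduced to segments, and let $V_j=\Pi_1\cup\dots\cup\Pi_j$. Assume that
for each $j\ge2$ the set $\Pi_j$ meets $V_{j-1}$, and that
$\min_{\Pi_j}x\ge\max_{V_{j-1}}x$ if $|\Pi_j|>0$. Then
$$
\mu(V_k+K)\ge\sum_{j=1}^k|\Pi_j|-\frac\pi2 .
$$
\end{lem}

\begin{proof}
Let $e$ be a horizontal or vertical unit vector and $G$ a bounded set of finite
perimeter with $K\subset G\subset K+\R e$. We claim that $\mu(G)\le-\pi/2$. For
$q$ in the strip $K+\R e$, let $Y(q)$ be the point of $K\cap(q+\R e)$ closest to
$q$. Extend $Y$ to the plane by composing it with the nearest point projection
on the strip. The field $Y$ is continuous and has values in $K$. Its first
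component is $1$-Lipschitz in $x$ and its second one is $1$-Lipschitz in $z$. So
its distributional divergence is a bounded function, which equals $2$ on $K$ and
$1$ on the rest of the strip. Applying \eqref{div} to the mollifications of $Y$,
we get $|G|+\pi/2\le P(G)$, as claimed.

Now let $j\ge2$, $p\in\Pi_j\cap V_{j-1}$ and $G=(V_{j-1}+K)\cap(\Pi_j+K)$. We
have $p+K\subset G\subset p+K+\R e$, where $e$ is the direction of $\Pi_j$ if
$\Pi_j$ is a segment, and $e$ is vertical otherwise. Thus $\mu(G)\le-\pi/2$, and
\eqref{super} and \eqref{steiner} give
$$
\mu(V_j+K)\ge\mu(V_{j-1}+K)+|\Pi_j|.
$$
The lemma follows by induction, starting from \eqref{steiner}.
\end{proof}

Here is the height estimate. It needs only a lower bound on the mean curvature.

\begin{thm}\label{main}
Let $H>0$, $r=\frac1{2H}$, $a>r$ and $\lambda=\frac{\pi r^2}{4(a-r)}$. Let
$(\Ome,\Gamma_1,\Gamma_2)$ be a crossing of $S$, let
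$u\in C^2(\Ome)\cap C^0(\overline\Ome)$ satisfy $\Div Tu\ge2H$, and put
$F(x,y)=(x,u(x,y))$. Then some translate of $K_\lambda$ contained in
$\overline S$ meets both $F(\Gamma_1)$ and $F(\Gamma_2)$. In particular
\begin{align}
d\big(u(\Gamma_1),u(\Gamma_2)\big)&\le r+\lambda,\label{height}\\
d\big(F(\Gamma_1),F(\Gamma_2)\big)&\le r+\sqrt{r^2+\lambda^2},\label{dist}
\end{align}
where $d$ is the infimum of the distances between points of the two sets.
\end{thm}

We first prove the flux inequality. The Brouwer degree $\deg(F,\Ome,p)$ is
defined and locally constant for $p\in S\setminus F(\Gamma_1\cup\Gamma_2)$.

\begin{prop}\label{flux}
Let $\Ome$ and $u$ be as in Theorem \ref{main}, with $r=1$. Let $W$ be a
component of $S\setminus F(\Gamma_1\cup\Gamma_2)$ on which
$\deg(F,\Ome,\cdot)\ne0$. Then $\mu(E)\le0$ for every set $E$ of finite
perimeter which is relatively compact in $W$.
\end{prop}

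\begin{proof}
Changing $y$ into $-y$ if necessary, we assume that the degree is positive. Let
$M=\{(x,y,z)\mid(x,z)\in W\}$ and let $\Sigma$ be the part of the graph of $u$
lying in $M$. This surface has no boundary, is closed in $M$ and lies in
$\{|y|<b\}$. Every loop in $M$ can be translated inside $M$ into $\{y\le-b\}$,
so its intersection number with $\Sigma$ is zero. Hence there is a locally
constant function $N:M\setminus\Sigma\to\mathbb Z$ which vanishes for $y\le-b$
and increases by $1$ when $\Sigma$ is crossed upwards. Since $\det DF=u_y$,
counting the crossings of a generic line parallel to the $y$-axis gives
$N=-\deg(F,\Ome,\cdot)<0$ for $y\ge b$.

Let $C$ be the closure of $\{N<0\}$ in $M$. A boundary point of $C$ in $M$ is a
point of $\Sigma$ with $N=-1$ just below it and $N=0$ just above it. Near such a
point, $C$ coincides with $\{z\le u(x,y)\}$. We define on $W$ the function
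$$
v(x,z)=\min\{y\mid(x,y,z)\in C\}.
$$
It is lower semicontinuous and $|v|\le b$.

\begin{fact}\label{f1}
Let $\varphi$ be a $C^2$ function with $\varphi\le v$ near $q\in W$ and
$\varphi(q)=v(q)$. Then $\varphi_z(q)>0$ and $-\Div T\varphi(q)\ge1$.
\end{fact}

Indeed, the point $Q$ over $q$ with $y=v(q)$ is a boundary point of $C$. Near
$Q$, the region $\{y<\varphi(x,z)\}$ is disjoint from $C$, so it is contained in
$\{z>u(x,y)\}$. The boundaries of both regions pass through $Q$. Therefore their
inner normals $(\varphi_x,-1,\varphi_z)$ and $(-u_x,-u_y,1)$ are positively
proportional at $Q$, and the smaller region has the larger mean curvature there.
This means that $\varphi_z>0$ and $-\Div T\varphi\ge\Div Tu\ge1$, which is Fact
\ref{f1}.

As $v$ may jump, we regularize it by inf-convolution, as is usual for viscosity
solutions \cite{CIL}. Let $U$ be an open neighborhood of $\overline E$ which is
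relatively compact in $W$. Fix $\eps>0$ with $2\sqrt{b\eps}<d(U,\partial W)$,
and put
$$
w(p)=\inf_{q\in W}\Big(v(q)+\frac{|p-q|^2}{2\eps}\Big),\qquad p\in\R^2 .
$$
The function $w-|p|^2/(2\eps)$ is concave. By Alexandrov's theorem, $w$ has a
second order expansion at almost every $p\in U$. At such a point the infimum is
attained at some $q\in W$, by the choice of $\eps$, and for small $\xi$
$$
v(q+\xi)-v(q)\ge w(p+\xi)-w(p).
$$
So, for every $\eta>0$, Fact \ref{f1} applies to
$$
\varphi(q+\xi)=v(q)+\langle\nabla w(p),\xi\rangle
+\tfrac12D^2w(p)(\xi,\xi)-\eta|\xi|^2 .
$$
Write $\Div T\varphi=\sum a_{ij}(\nabla\varphi)\partial_{ij}\varphi$; the matrix
$(a_{ij})$ has eigenvalues in $(0,1]$. Letting $\eta\to0$, we obtain
$$
w_z\ge0\quad\text{and}\quad-\sum a_{ij}(\nabla w)\partial_{ij}w\ge1
\qquad\text{almost everywhere in }U.
$$

Let $(w_k)$ be a sequence of mollifications of $w$, and put $X_k=-Tw_k$. Since
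$w$ is locally Lipschitz, $\partial_zw_k\ge0$ near $\overline E$ for large $k$,
so $X_k$ has values in $K$ there. From $D^2w_k\le\eps^{-1}I$ we get
$\Div X_k\ge-2/\eps$. The first and second derivatives of $w_k$ converge to
those of $w$ wherever $w$ has a second order expansion. Fatou's lemma and
\eqref{div} now give
$$
|E|\le\liminf_{k\to\infty}\int_E\Div X_k\le P(E).
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The set $K_\lambda$ is the convex hull of $K$ and the points $(\pm1,\lambda)$.
Its height is $1+\lambda$ and its diameter is $1+\sqrt{1+\lambda^2}$, so
\eqref{height} and \eqref{dist} follow from the first assertion.

Let $B=[-a+1,a-1]\times\R$. By compactness, it is enough to prove that for every
$t>\lambda$ the two compact sets
$$
Z_i=\{p\in B\mid(p+K_t)\cap F(\Gamma_i)\ne\emptyset\},\qquad i=1,2,
$$
intersect. Assume that they are disjoint for some $t>\lambda$. Note that
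$Z_i\supset B\cap F(\Gamma_i)$.

\begin{fact}\label{f2}
The two sides of $B$ are joined in $B\setminus(Z_1\cup Z_2)$ by a path, made of
finitely many horizontal and vertical segments, along which
$\deg(F,\Ome,\cdot)\ne0$.
\end{fact}

To prove this, extend $u$ continuously to $\overline S$ with $u(x,y)=y$ for
$|y|\ge b+1$. Then $F$ becomes a proper map from $S$ to $S$. Put
$$
\chi_1(p)=\deg(F,\operatorname{int}A_1,p),\qquad
\chi_2(p)=\deg(F,S\setminus A_2,p).
$$
The function $\chi_i$ is defined and locally constant on
$S\setminus F(\Gamma_i)$. Both functions equal $1$ for $z$ near $-\infty$ and
$0$ for $z$ near $+\infty$. Where both are defined, additivity of the degree
gives $\deg(F,\Ome,\cdot)=\chi_2-\chi_1$.

Let $O$ be the set of points of $B\setminus(Z_1\cup Z_2)$ where
$\chi_1\ne\chi_2$. It is bounded and open in $B$. On $B\setminus O$, define
$\chi=\chi_1$ outside $Z_1$ and $\chi=\chi_2$ outside $Z_2$. As $Z_1$ and $Z_2$
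are disjoint, $\chi$ is well defined and locally constant on all of
$B\setminus O$. So $\{\chi=1\}$ and $\{\chi\ne1\}$ are disjoint closed sets.
They contain respectively the lower and the upper end of $B$, so they are at
positive distance from each other.

Tile $B$ by a grid of closed squares whose diameter is smaller than this
distance. Call a square black if it meets $\{\chi=1\}$ and white otherwise. The
edges common to a black and a white square form a finite graph contained in $O$.
Its vertices in the interior of $B$ have even degree, and those on the sides of
$B$ have degree one. The color changes an odd number of times along the leftmost
column, so the graph has an odd number of vertices on the left side. Each
component of a finite graph has an even number of vertices of odd degree. Hence
some component meets both sides, and Fact \ref{f2} is proved.

Since $2(a-1)\lambda=\pi/2$, we can choose $0<\alpha<a-1$ with
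$2\alpha t>\pi/2$. The path of Fact \ref{f2} contains a subpath $c$ which stays
in $\{|x|\le\alpha\}$ and goes from $x=-\alpha$ to $x=\alpha$. We cut $c$ into
consecutive segments $c_1,\dots,c_k$ of two kinds. Along a segment of the first
kind, $x$ does not exceed the largest value it has taken before; we then put
$\Pi_j=c_j$. A segment of the second kind starts at this largest value and goes
to the right; we then put $\Pi_j=c_j+(\{0\}\times[0,t])$. The segments of the
second kind have total length $2\alpha$. By Lemma \ref{chain}, the set
$E=(\Pi_1\cup\dots\cup\Pi_k)+K$ satisfies
$$
\mu(E)\ge2\alpha t-\frac\pi2>0 .
$$
On the other hand $E$ is compact and connected, and $c\subset E\subset c+K_t$.
So $E$ lies in a component of $S\setminus F(\Gamma_1\cup\Gamma_2)$ on which the
degree is not zero. This contradicts Proposition \ref{flux}.
\end{proof}

\section{Optimality of the estimate}\label{sec2}

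Our examples are built as graphs over the $xz$-plane. Let $f_-<f_+$ be affine
functions on $[-a,a]$. Let $v$ be smooth near
$\{|x|\le a,\ f_-(x)\le z\le f_+(x)\}$, with
\begin{equation}\label{side}
-\Div Tv=2H,\qquad v_z>0 .
\end{equation}
The surface $y=v(x,z)$ is then the graph of a function $u$ over
$$
\Ome=\{|x|<a,\ v(x,f_-(x))<y<v(x,f_+(x))\}.
$$
Its mean curvature vector points into $\{y<v\}=\{z>u\}$, so $u$ solves
\eqref{cmc}. The sets $F(\Gamma_1)$ and $F(\Gamma_2)$ are the graphs of $f_-$
and $f_+$. The domain is of the type considered in \cite{Ma1}, and $u$ is smooth
up to the boundary.

We shall use two known results on the Cheeger constant
$h(R)=\inf_{G\subset R}\Per(G)/|G|$ of a bounded Lipschitz domain $R\subset\R^n$.
\begin{itemize}
\item[(A)] If $R\subset\R^2$ is convex, then $h(R)=1/\rho$, where $\rho$ is the
unique positive number such that $\{p\in R\mid d(p,\partial R)>\rho\}$ has area
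$\pi\rho^2$ (Kawohl and Lachand-Robert \cite{KL}).
\item[(B)] If $h(R)>1$, the functional
$$
\mathcal J(v)=\int_R\sqrt{1+|Dv|^2}-\int_Rv+\int_{\partial R}|v|
$$
has a minimizer in $BV(R)$, and its minimizers are smooth solutions of
$-\Div Tv=1$ in $R$ (Giaquinta \cite{Gia}; see also \cite{Gi}).
\end{itemize}

\begin{thm}\label{sharp}
Let $a>0$ and $\ell>0$. Assume either that $a\le r$, or that $a>r$ and
$\ell<r+\lambda$. Then there is a solution $u$ of \eqref{cmc} on a crossing of
$S$ with $u=0$ on $\Gamma_1$ and $u=\ell$ on $\Gamma_2$.

Consequently there is no estimate for $a\le r$. For every $a>r$, the bound
\eqref{height} is optimal, and $K_\lambda$ cannot be replaced in Theorem
\ref{main} by $K_t$ with $t<\lambda$.
\end{thm}

\begin{proof}
In both cases we can choose $a'>\max(a,1)$ and $\ell'>\max(\ell,1)$ with
$4(a'-1)(\ell'-1)<\pi$. By (A), the rectangle $R=(-a',a')\times(-\ell',\ell')$
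has $h(R)>1$. Let $v$ be a minimizer given by (B). As
$\mathcal J(|v|)\le\mathcal J(v)$, we may assume $v\ge0$. Up to an additive
constant, $\mathcal J(v)$ is then the perimeter minus the volume of the set
$\{(x,z)\in R,\ -1<y<v(x,z)\}$. Steiner symmetrization with respect to the plane
$z=0$ gives a set of the same form, with the same volume and no larger
perimeter \cite[Chapter 14]{Mag}. So we may also assume that $v_z\ge0$ on
$R^-=R\cap\{z<0\}$.

The function $v_z$ solves a linear elliptic equation without zero order term. By
the strong maximum principle, either $v_z>0$ or $v_z\equiv0$ on $R^-$. In the
second case the function $v_x/\sqrt{1+v_x^2}$, whose values are in $(-1,1)$,
would have derivative $-1$ on an interval of length $2a'>2$, which is
impossible. So \eqref{side} holds on $R^-$. It remains to restrict $v$ to a
rectangle $[-a,a]\times[z_0,z_0+\ell]\subset R^-$ and to translate vertically.
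\end{proof}

We turn to \eqref{dist}. Let $D(a)$ be the supremum of
$d(F(\Gamma_1),F(\Gamma_2))$ over all solutions of \eqref{cmc} on crossings of
$S$ that are continuous up to the boundary. Restricting a solution to a narrower
strip shows that $D$ is non-increasing.

\begin{thm}\label{nodoid}
For every $a>r$ we have
$$
r+\lambda\le D(a)\le r+\sqrt{r^2+\lambda^2}\qquad\text{and}\qquad D(a)>\frac1H .
$$
In particular $D(a)=r+\lambda+O(a-r)$ as $a\to r$. Moreover
$$
\frac{\pi^2r^3}{512}\le\liminf_{a\to\infty}a^2\Big(D(a)-\frac1H\Big)
\le\limsup_{a\to\infty}a^2\Big(D(a)-\frac1H\Big)\le\frac{\pi^2r^3}{32}.
$$
\end{thm}

\begin{proof}
By Theorems \ref{main} and \ref{sharp} and the monotonicity of $D$, only the
lower bound for the $\liminf$ remains to be proved. We use the outer part of a
large nodoid whose axis is slightly tilted. Let $\theta>0$ be small and put
$L=\pi/(2\theta^2)$. For $|\psi|<\pi/2$ let
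$$
\rho(\psi)=\cos\psi+\sqrt{L^2+\cos^2\psi},\qquad
s(\psi)=\sin\psi+\int_0^\psi\frac{\cos^2\tau}{\sqrt{L^2+\cos^2\tau}}\,d\tau .
$$
We have $L<\rho<L+2$ and
$(s',\rho')=\frac{\rho}{\rho-\cos\psi}(\cos\psi,-\sin\psi)$. So $\rho$ is a
function of $s$, with $d\rho/ds=-\tan\psi$. Rotating its graph about the
$s$-axis gives a surface with principal curvatures $1-\cos\psi/\rho$ and
$\cos\psi/\rho$ for the normal pointing towards the axis. Their sum is $1$.

Define $\beta\in(0,\pi/2)$ by $\tan\beta=\frac{L}{2(L+2)}\tan\theta$, and use in
the $xz$-plane the coordinates
$$
s=x\cos\beta-z\sin\beta,\qquad t=x\sin\beta+z\cos\beta .
$$
Let $s_1=s(-\frac\pi2+\theta)$ and $s_2=s(\frac\pi2-\theta^2)$. The function
$v=\sqrt{\rho^2-t^2}$ is smooth and solves $-\Div Tv=1$ near the rectangle
$$
\mathcal R=\{s_1\le s\le s_2,\ -L\le t\le-L/2\}.
$$
On $\mathcal R$ we have
$$
v\,v_z=\rho\tan\psi\sin\beta-t\cos\beta
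>-(L+2)\cot\theta\sin\beta+\frac L2\cos\beta=0,
$$
so \eqref{side} holds. As $\theta\to0$,
$$
s_2-s_1=\cos\theta+\cos(\theta^2)+\frac{\pi}{2L}(1+o(1))
=2+\frac{\theta^2}2+o(\theta^2).
$$
Since $x=s\cos\beta+t\sin\beta$ and $|s_i|\le2$, the rectangle $\mathcal R$
contains all points with $s_1\le s\le s_2$ and
$-L\sin\beta+2\le x\le-\frac L2\sin\beta-2$. After a translation in $x$, we get
an example with
$$
a=\frac L4\sin\beta-2\sim\frac{\pi}{16\theta},
$$
in which $F(\Gamma_1)$ and $F(\Gamma_2)$ lie on parallel lines at distance
$s_2-s_1$. This value of $a$ depends continuously on $\theta$, so every large
$a$ is obtained, and $D(a)\ge2+\frac{\pi^2}{512a^2}+o(a^{-2})$.
\end{proof}

\section{Consequences for the boundary values}\label{sec3}

Let $J$ be an open interval, let $b_-<b_+$ be continuous functions on $J$, and
let $\Ome=\{x\in J,\ b_-(x)<y<b_+(x)\}$. In this section $u$ is a solution of
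\eqref{cmc} on $\Ome$ which is continuous up to the curves $y=b_\pm(x)$, and
$f_\pm(x)=u(x,b_\pm(x))$. For such domains the estimate has an integral form.
When $[x-r,x+r]\subset J$, put
$$
g_+(x)=\min_{|t|\le r}f_+(x+t),\qquad
g_-(x)=\max_{|t|\le r}\Big(f_-(x+t)+\sqrt{r^2-t^2}\Big).
$$

\begin{prop}
If $g_+>g_-$ on an interval $I$, then
$$
\int_I(g_+-g_-)\,dx\le\frac{\pi}{8H^2}.
$$
The constant is optimal.
\end{prop}

\begin{proof}
We may assume that $I$ is compact, and replace $J$ by a relatively compact open
subinterval containing $I+[-1,1]$. If $x\in I$ and $g_-(x)<z<g_+(x)$, the set
$(x,z)+K$ lies strictly above the graph of $f_-$ and strictly below that of
$f_+$. There the degree of $F$ is $1$. Fix a small $\eta>0$, cut $I$ into
intervals $I_1,\dots,I_k$ ordered from left to right, and put
$$
\Pi_j=I_j\times\Big[\max_{I_j}g_-+\eta,\ \min_{I_j}g_+-\eta\Big].
$$
As $g_\pm$ are continuous, consecutive rectangles meet if the subdivision is
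fine enough. Lemma \ref{chain} and Proposition \ref{flux} give
$\sum|\Pi_j|\le\pi/2$. We let the mesh and then $\eta$ tend to $0$. For the
examples of Theorem \ref{sharp} with $a>1$ and $I=(-a+1,a-1)$, the integral is
$2(a-1)(\ell-1)$, which tends to $\pi/2$ as $\ell\to1+\lambda$.
\end{proof}

Over an unbounded interval the term $\lambda$ disappears.

\begin{thm}
Assume that $J=(0,+\infty)$.
\begin{enumerate}
\item For every $x_0>0$, the graphs of $f_-$ and $f_+$ over $[x_0,+\infty)$ are
at distance at most $1/H$.
\item If $f_-$ or $f_+$ is $m$-Lipschitz, then
$$
\liminf_{x\to+\infty}|f_+(x)-f_-(x)|\le\frac{m+\sqrt{1+m^2}}{2H}.
$$
\end{enumerate}
Both bounds are optimal, the second one for every $m\ge0$.
\end{thm}

\begin{proof}
Theorem \ref{main}, applied over $(x_0,x_0+2a)$, gives $x_1,x_2\ge x_0$ such
that $(x_1,f_-(x_1))$ and $(x_2,f_+(x_2))$ lie in one translate of $K_\lambda$.
If, say, $f_-$ is $m$-Lipschitz, then
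$$
|f_+(x_2)-f_-(x_2)|\le|f_+(x_2)-f_-(x_1)|+m|x_2-x_1|\le\lambda+m+\sqrt{1+m^2},
$$
the last number being the oscillation of $z\pm mx$ on $K_\lambda$. Both bounds
follow on letting $a\to\infty$.

For the optimality we use tilted cylinders. Put $s=(z-mx)/\sqrt{1+m^2}$ and
$t=(x+mz)/\sqrt{1+m^2}$. For $k>0$, the function
$$
v=\sqrt{1+k^2}\sqrt{1-s^2}+kt
$$
solves $-\Div Tv=1$ on $|s|<1$, and $v_z>0$ exactly where
$s/\sqrt{1-s^2}<mk/\sqrt{1+k^2}$. So, if $-1<s_1<s_2<m/\sqrt{1+m^2}$ and $k$ is
large, \eqref{side} holds on $\{s_1\le s\le s_2\}$. This gives a solution for
which $f_\pm$ are affine with slope $m$ and $f_+-f_-=(s_2-s_1)\sqrt{1+m^2}$.
This difference can be made arbitrarily close to $m+\sqrt{1+m^2}$. The distance
$s_2-s_1$ between the two graphs can be made arbitrarily close to $2$ by taking
$m$ large.
\end{proof}

\section{Higher dimensions}\label{sec4}

Let $n\ge2$, let $\omega\subset\R^{n-1}$ be a bounded convex open set, and let
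$S=\omega\times\R$. Crossings of $S$ are defined as in Section \ref{sec1}, now
with $x\in\omega$. Put
$$
\ell^*=\sup\big\{\ell>0\mid h\big(\omega\times(-\ell,\ell)\big)>nH\big\}
\in(0,+\infty].
$$
For $n=2$ and $\omega=(-a,a)$ with $a>r$, (A) gives $\ell^*=r+\lambda$.

\begin{thm}
If $u\in C^2(\Ome)\cap C^0(\overline\Ome)$ satisfies $\Div Tu\ge nH$ on a
crossing of $S$, then $d(u(\Gamma_1),u(\Gamma_2))\le\ell^*$. Conversely, for
$0<\ell<\ell^*$ there is a solution of $\Div Tu=nH$ on a crossing of $S$ with
$u=0$ on $\Gamma_1$ and $u=\ell$ on $\Gamma_2$.
\end{thm}

\begin{proof}
We normalize $nH=1$ and let $K$ be the lower unit half-ball of $\R^n$.
Proposition \ref{flux} holds with the same proof, with $-n/\eps$ in place of
$-2/\eps$.

Assume that $d(u(\Gamma_1),u(\Gamma_2))>\ell>\ell^*$. The compact subsets
$Z_i=u(\Gamma_i)+[0,\ell]$ of $\R$ are disjoint. For $z\notin Z_i$, the number
$\chi_i(x,z)$ from the proof of Fact \ref{f2} is defined and independent of $x$.
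If $\chi_1=\chi_2$ outside $Z_1\cup Z_2$, these functions would glue to a
locally constant function on $\R$ taking both values $0$ and $1$. So, after a
vertical translation, $\omega\times[-\ell,0]$ is disjoint from
$F(\Gamma_1\cup\Gamma_2)$ and the degree is not zero there.

Take $\ell_1\in(\ell^*,\ell)$ and a set which realizes
$h(\omega\times(-\ell_1,\ell_1))\le1$. Stretching it vertically by $\ell/\ell_1$
multiplies its volume by this factor and its perimeter by a strictly smaller
one. After a slight contraction and a Steiner symmetrization, we get a set $G$
with $\Per(G)<|G|$ which is symmetric with respect to $\{z=0\}$ and relatively
compact in $\omega\times(-\ell,\ell)$. We have $\sigma\le1$, and $\sigma$
vanishes on the upward vertical vector. So $E=G\cap\{z<0\}$ satisfies
$P(E)\le\frac12\Per(G)<|E|$, which contradicts Proposition \ref{flux}.

If $\ell<\ell^*$, a slight dilation $R$ of $\omega\times(-\ell,\ell)$ about a
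point of $\omega\times\{0\}$ still has $h(R)>1$. As in Theorem \ref{sharp}, we
get a solution of $-\Div Tv=1$ on $R\cap\{z<0\}$ with $v_z>0$ or $v_z\equiv0$.
In the second case we replace $v$ by $\sqrt2\,v+z$, which is again a solution.
We then conclude as in Theorem \ref{sharp}.
\end{proof}

\end{document}
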